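\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Non-ergodicity of Nos\'e-Hoover dynamics without integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The use of the Nos\'e-Hoover thermostat to compute canonical averages rests on the assumption that its flow is ergodic. Legoll, Luskin and Moeckel proved that this fails for one degree of freedom if the thermostat mass $Q$ is large and a certain period function is not constant. The known extensions to several degrees of freedom concern integrable Hamiltonians, and systems on a flat or nearly flat torus at high temperature.

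Here non-ergodicity is proved in any dimension, with no integrability assumption. If an analytic potential has a local minimum satisfying an open and dense condition, the dynamics is non-ergodic whenever the inverse temperature $\beta$ and the product $\beta Q$ exceed a constant. If this is the unique global minimum, then for every $Q$ the probability of starting on an invariant torus tends to one as $\beta\to\infty$. For one degree of freedom, the hypothesis on the period function is removed for all smooth potentials and all temperatures.
\end{abstract}

\section{Introduction}

The equilibrium properties of a molecular system at inverse temperature $\beta$ are averages of observables with respect to the Gibbs measure
\begin{equation}\label{gibbs}
d\mu\propto e^{-\beta H(q,p)}\,dq\,dp,\qquad H(q,p)=\tfrac12\,p^TM^{-1}(q)p+V(q).
\end{equation}
Here $q,p\in\R^N$, the mass matrix $M(q)$ is symmetric positive definite, $M$ and $V$ are smooth, and $e^{-\beta H}$ is assumed integrable. When $N$ is large, such averages are usually replaced by time averages along a trajectory. A common way to generate the trajectory is the dynamics of Nos\'e \cite{Nose} and Hoover \cite{Hoover}, which couples the system to one thermostat variable of mass $Q$. The replacement is justified when this dynamics is ergodic.

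Legoll, Luskin and Moeckel proved that it is not ergodic for the one-dimensional harmonic oscillator when $Q$ is large \cite{LLM07}. In \cite[Theorem 5.1]{LLM09} they extended this to systems with $N=1$ for which the period of an averaged system is not constant. For completely integrable systems with $N\ge2$, they showed that the ratios of the actions are first integrals of the averaged equations. For the true dynamics, they observed numerically that such a ratio stays near its initial value.

The strongest later results that we know of are due to Butler. For $N=1$, he obtained invariant tori at every temperature and large $Q$ when $H$ is analytic, proper and Morse, with finitely many critical points \cite{But20}. For $N\ge2$, he treated systems on a flat or nearly flat torus at high temperature \cite{But18}. He also treated a class of rotationally invariant systems, and completely integrable systems under a non-degeneracy condition that excludes harmonic oscillators \cite{But22}.

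In this article we drop integrability. The main result is Theorem~\ref{main}. Suppose that $H$ is analytic near a non-degenerate local minimum, and that its Taylor polynomial of degree six there lies in a certain open and dense set. Then there is a constant $C$ such that the Nos\'e-Hoover dynamics is non-ergodic for all
\[
\beta\ge C,\qquad Q\ge C/\beta .
\]
This range contains the limit $Q\to\infty$ studied in \cite{LLM09}, every fixed mass at low temperature, and the usual choice of a mass proportional to the temperature, with a large enough factor. The constant depends on $H$ and $N$, and we make no claim about the thermodynamic limit.

Section~\ref{sec:NH} puts the equations in Hamiltonian form, and Section~\ref{sec:KAM} gives the KAM statement that we use. In Section~\ref{sec:low} we find that, at second order in averaging, the thermostat adds $\Id/(8Q)$ to the Birkhoff matrix of the minimum. We deduce that at low temperature most initial conditions lie on invariant tori, where the ratios of the mode energies stay nearly constant for all time (Theorem~\ref{low}). This also settles the case of harmonic systems in every dimension. Very heavy thermostats need another argument, given in Section~\ref{sec:torus}: at any temperature, one suitable invariant torus of $H$ forces non-ergodicity for all large $Q$ (Theorem~\ref{torus}). The main theorem follows, and we illustrate it with the Fermi-Pasta-Ulam chain. Finally, Section~\ref{sec:1D} returns to $N=1$ and proves non-ergodicity for every smooth potential (Theorem~\ref{oneD}).

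\section{Nos\'e-Hoover dynamics}\label{sec:NH}

The equations are
\begin{equation}\label{NH}
\dot q=H_p,\qquad \dot p=-H_q-\frac{\xi}{Q}\,p,\qquad \dot\xi=p\cdot H_p-\frac N\beta .
\end{equation}
They preserve the probability measure $d\mu_{\rm NH}\propto e^{-\beta(H+\xi^2/2Q)}\,dq\,dp\,d\xi$.

We use the word \emph{non-ergodic} in a strong sense: there is a bounded invariant set of positive Lebesgue measure. Such a set has $\mu_{\rm NH}$-measure strictly between $0$ and $1$. Its trajectories never reach large momenta, so they do not sample (\ref{gibbs}) either.

With $\eps=Q^{-1/2}$, $\alpha=\eps\xi$ and $\kappa=N/\beta$, the equations become
\begin{equation}\label{NHs}
\dot q=H_p,\qquad \dot p=-H_q-\eps\alpha p,\qquad \dot\alpha=\eps\,(p\cdot H_p-\kappa).
\end{equation}

\subsection{Hamiltonian form}

Following \cite{DM,BLL}, take canonical pairs $(q,P)$, $(s,p_s)$ with $s>0$, and set
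\[
K=s\left[H(q,P/s)+\tfrac12\eps^2p_s^2+\kappa(\ln s-1)\right].
\]
On the level $\{K=0\}$, Hamilton's equations are
\[
\dot q=H_p,\qquad \dot P=-sH_q,\qquad \dot s=\eps^2sp_s,\qquad \dot p_s=(P/s)\cdot H_p-\kappa .
\]
The map $p=P/s$, $\alpha=\eps p_s$ is a diffeomorphism from this level onto $(q,p,\alpha)$-space, and it carries the flow to (\ref{NHs}).

Let $\T=\R/2\pi\Z$. By a \emph{chart} we mean coordinates $(q,p)=\phi(\theta,a)$ on an open set, with $\theta\in\T^N$, such that
\[
\phi^*(p\cdot dq)=a\cdot d\theta+dg
\]
for some function $g(\theta,a)$. These are the exact symplectic maps of \cite{LLM09}, but here $\tilde H=H\circ\phi$ may depend on $\theta$. Put $I=sa$ (a rescaling also used in \cite{But22}), $u=\eps(p_s-g)$ and $z=(s,u)$. Then
\[
P\cdot dq+p_s\,ds=I\cdot d\theta+\eps^{-1}u\,ds+d(sg).
\]
The symplectic form is therefore $dI\wedge d\theta+\eps^{-1}du\wedge ds$, with Poisson bracket
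\begin{equation}\label{bracket}
\{\,,\}=\{\,,\}_1+\eps\{\,,\}_2,\qquad
\{f,h\}_1=f_\theta\cdot h_I-f_I\cdot h_\theta,\qquad \{f,h\}_2=f_sh_u-f_uh_s .
\end{equation}
The Hamiltonian reads
\begin{equation}\label{K}
K=s\tilde H(\theta,I/s)+F(z)+\eps su\,g(\theta,I/s)+\tfrac12\eps^2s\,g(\theta,I/s)^2,
\end{equation}
where
\[
F(z)=\tfrac12su^2+\kappa s(\ln s-1).
\]

\subsection{The thermostat oscillator}

The function $F$ has a non-degenerate minimum $-\kappa$ at $z_*=(1,0)$. For $-\kappa<f<0$, the level $\cC_f=\{F=f\}$ is a regular closed curve. Let $A(f)$ be the area it encloses, and let
\[
b_k(f)=\oint_{\cC_f}s^{-k}\,dt,
\]
where $t$ is the time of the flow $\dot s=F_u$, $\dot u=-F_s$. The period of this flow is $A'=b_0$. By the analytic Morse lemma, these functions are analytic on $[-\kappa,0)$, endpoint included, and $b_k>0$ there.

On $\cC_f$ the variable $v=\ln(-f/(\kappa s))$ satisfies
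\[
\tfrac12\dot v^2+\kappa(e^v-v-1)=c,\qquad c=-\kappa\ln(-f/\kappa).
\]
The formula for small anharmonic oscillations \cite[\S28]{LL} gives the period $2\pi\kappa^{-1/2}(1+c/(12\kappa)+O(c^2))$. Hence
\begin{equation}\label{Atwist}
A''(-\kappa)\ne0,
\end{equation}
and in particular the zeros of $A''$ are isolated.

\section{Systems with a slow degree of freedom}\label{sec:KAM}

In Sections~\ref{sec:KAM} to~\ref{sec:torus} we take $N\ge2$, and functions are real analytic. Unless another domain is specified, error terms are measured in the supremum norm on a fixed complex neighborhood, so they may be differentiated.

\subsection{The area function}\label{sec:area}

Let $Z(I,z)$ be a Hamiltonian that does not depend on $\theta$. If $Z(I,\cdot)=0$ defines a family of regular closed curves, we write $\cA_Z(I)$ for the enclosed area. It is analytic in $I$ and in any further parameters.

We also need the case where the curve shrinks to a point. Suppose that $Z(I_0,\cdot)$ has a non-degenerate minimum with value $0$. The Morse lemma with parameters gives a coordinate $\zeta\in\R^2$ in which $Z=Z_{\min}(I)+|\zeta|^2$. Integrating the Jacobian over a disc, we get a convergent series
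\[
\cA_Z(I)=\sum_{k\ge1}c_k(I)\,(-Z_{\min}(I))^k .
\]
So $\cA_Z$ extends analytically to a full neighborhood of $I_0$. The size of this neighborhood, and the bound for $\cA_Z$, depend only on the analytic bounds for $Z$ and on the inverse of its Hessian in $z$. The matrix $\cA_Z''(I_0)$ involves only the $2$-jet of $Z_{\min}$, the $1$-jet of $c_1$ and the value of $c_2$. It is therefore determined by the $4$-jet of $Z$.

Now suppose that
\begin{equation}\label{Zform}
Z=\omega\cdot I+F(z)+\delta\,G(I,z)+o(\delta),\qquad G=\frac{I^TWI}{2s}+(\text{a function affine in }I),
\end{equation}
with $\omega\neq0$ and $W$ symmetric. Let $W^\perp$ be the restriction of the quadratic form $W$ to $\omega^\perp$, and put $f=-\omega\cdot I$. The first variation of the area gives
\begin{equation}\label{firstvar}
\cA_Z(I)=A(f)-\delta\oint_{\cC_f}G\,dt+o(\delta).
\end{equation}
Differentiation along $\omega^\perp$ leaves $f$ fixed. Hence, in an orthonormal basis beginning with $\omega/|\omega|$,
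\begin{equation}\label{hess}
\cA_Z''(I)=\begin{pmatrix}|\omega|^2A''(f)+O(\delta)&O(\delta)\\ O(\delta)&-\delta\,b_1(f)W^\perp+o(\delta)\end{pmatrix}.
\end{equation}
By the previous paragraph, this holds at $f=-\kappa$ as well.

\subsection{Invariant tori}

We use the following theorem of Biasco and Chierchia \cite[Theorem 1]{BC}, stated with Diophantine exponent $n$. Let $\hat D\subset\R^n$ be bounded, $n\ge2$. Let $\mathcal L=\mathcal L_0+\mathcal L_1$ be analytic on the complex $\varrho$-neighborhood of $\hat D\times\T^n$, where $\varrho\le1$ and $\mathcal L_0$ depends only on the actions. Set
\[
\mathsf M=\sup\|\mathcal L_0''\|,\qquad
\mathsf d=\mathsf M^{-n}\inf_{\hat D}|\det\mathcal L_0''|,\qquad
\mathsf e=\frac{\sup|\mathcal L_1|}{\mathsf M\varrho^2}.
\]
There are positive constants $c_n,C_n$ with the following property. If $\mathsf d>0$ and $\mathsf e\le c_n\mathsf d^8\varrho^{4n+4}$, then invariant $n$-tori with dense orbits, lying within $\varrho$ of $\hat D\times\T^n$, cover this set up to measure
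\begin{equation}\label{BC}
C_n\max(\varrho,\operatorname{diam}\hat D)^n\,\mathsf d^{-n-5}\varrho^{-3n-3}\sqrt{\mathsf e}.
\end{equation}

Consider a \emph{model} $Z_0=\omega\cdot I+F_0(z)$ and a closed ball $D\subset\R^N$, such that $Z_0(I,\cdot)=0$ defines a family of regular simple closed curves for $I\in D$. Let $\mathcal S$ be the compact set of the corresponding points $(\theta,I,z)$, and $\mathcal U$ a complex neighborhood of $\mathcal S$. Let $(j,\varphi)$ be action-angle variables for $F_0$ near these curves, where $2\pi j$ is the enclosed area.

\begin{prop}\label{kam}
There is an integer $m=m(N)\ge1$ such that, for any such $Z_0,D,\mathcal U$, the following holds for some $\eps_0>0$. Suppose that $0<\eps\le\eps_0$, and that $K(\theta,I,z)$ and $Z(I,z)$ satisfy
\[
\sup_{\mathcal U}|Z-Z_0|\le\eps_0,\qquad \sup_{\mathcal U}|K-Z|\le\eps^m,\qquad \inf_D|\det\cA_Z''|\ge\eps^{3N}.
\]
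Then, near $\mathcal S$, the level $\{K=0\}$ is a graph over $(\theta,I,\varphi)$. It contains $(N+1)$-tori, invariant under the flow of $K$ for the bracket (\ref{bracket}), on which $\operatorname{dist}(I,D)\le\eps$. Their projections cover $\T^N\times D\times\T$ up to measure $\eps$.
\end{prop}

\begin{proof}
By the implicit function theorem, the equations $Z=0$ and $K=0$ have solutions $j=\Gamma(I,\varphi)$ and $j=\Gamma+r(\theta,I,\varphi)$, with $\Gamma=O(1)$ and $r=O(\eps^m)$. The mean of $\Gamma$ over $\varphi$ is $\cA_Z/2\pi$. The orbits on $\{K=0\}$ are the characteristic curves of the differential of
\[
I\cdot d\theta+\eps^{-1}(\Gamma+r)\,d\varphi .
\]
Let $S(I,\varphi)=\int_0^\varphi(\Gamma-\cA_Z/2\pi)\,d\varphi'$ and $\vartheta=\theta+\eps^{-1}S_I$. Up to an exact form, the one-form above equals $I\cdot d\vartheta-(h_0+h_1)\,d\varphi$, where
\[
h_0(I)=-\frac{\cA_Z(I)}{2\pi\eps},\qquad h_1=-\eps^{-1}r(\vartheta-\eps^{-1}S_I,I,\varphi).
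\]
Thus the orbits are those of the Hamiltonian $h_0+h_1$, with $\varphi$ as time. On the complex $\eps^2$-neighborhood of the real domain, $\operatorname{Im}(\eps^{-1}S_I)=O(\eps)$. So $h_1$ is analytic and $O(\eps^{m-1})$ there.

Let $J$ be conjugate to $\varphi$. Using Poincar\'e's device of squaring the Hamiltonian, set
\[
\mathcal L=\tfrac12(J+h_0+h_1)^2,\qquad \mathcal L_0=\tfrac12(J+h_0)^2,\qquad
\hat D=\{(I,J):I\in D,\ 1\le J+h_0(I)\le2\}.
\]
We have $\det\mathcal L_0''=(J+h_0)^N\det h_0''$. With $n=N+1$ and $\varrho=\eps^2$, this gives
\[
1\le\mathsf M\le C\eps^{-2},\qquad \mathsf d\ge c\,\eps^{5N+2},\qquad \mathsf e\le C\eps^{m-5},\qquad \operatorname{diam}\hat D\le C\eps^{-1}.
\]
If $m$ is large in terms of $N$, and $\eps$ is small, the quoted theorem applies and (\ref{BC}) is at most $\eps$.

Each torus lies in a level $J+h_0+h_1=\text{const}>0$. Forgetting $J$ maps it to an embedded invariant torus of $h_0+h_1$. If a point $(\vartheta,I,\varphi)$ lies on none of these, then the whole unit $J$-interval above it lies on no torus of $\mathcal L$. Fubini's theorem gives the measure estimate.
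\end{proof}

\section{Systems at low temperature}\label{sec:low}

\subsection{Normal modes}

Let $q_0$ be a non-degenerate local minimum of $V$, near which $V$ and $M$ are analytic. We may assume $V(q_0)=0$. Put
\begin{equation}\label{scal}
\lambda=\beta^{-1/2},\qquad \eps=(\beta Q)^{-1/2},\qquad q=q_0+\lambda Lx,\qquad p=\lambda L^{-T}y,\qquad \alpha=\xi\sqrt{\beta/Q}.
\end{equation}
Then (\ref{NH}) takes the form (\ref{NHs}) with $\kappa=N$ and Hamiltonian
\[
H^\lambda(x,y)=\lambda^{-2}H=H_2+\lambda H_3+\lambda^2H_4+\cdots,
\]
where $H_d$ is homogeneous of degree $d$. We choose the matrix $L$ so that
\[
H_2=\sum_iE_i,\qquad E_i=\tfrac12\omega_i(x_i^2+y_i^2),\qquad \omega_i>0.
\]
The polar coordinates $x_i=\sqrt{2a_i}\sin\theta_i$, $y_i=\sqrt{2a_i}\cos\theta_i$ form a chart, with
\[
H_2=\omega\cdot a,\qquad g=\tfrac12\sum_ia_i\sin2\theta_i .
\]

We call $\omega$ \emph{non-resonant to order $\ell$} if $k\cdot\omega\ne0$ for all $k\in\Z^N$ with $0<|k|_1\le\ell$. Throughout this section we assume that $\omega$ is non-resonant to order $4$, or else that $H^\lambda=H_2$ and the $\omega_i$ are distinct. Write $\langle\cdot\rangle$ for the mean over $\theta$. The Birkhoff matrix $B$ is the symmetric matrix defined by
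\begin{equation}\label{birk}
\tfrac12a^TBa=\left\langle H_4+\tfrac12\{H_3,\chi_3\}_1\right\rangle,\qquad \omega\cdot\partial_\theta\chi_3=H_3 ,
\end{equation}
with $\chi_3$ a cubic form in $(x,y)$. In the harmonic case we take $\chi_3=0$ and $B=0$.

A mass $Q>0$ is \emph{exceptional} if $-1/(8Q)$ is an eigenvalue of $B^\perp$. There are at most $N-1$ exceptional masses.

\subsection{Averaging to high order}

We combine the two small parameters by writing
\[
\lambda=\eta\sqrt\sigma,\qquad \eps=\eta\sqrt{1-\sigma},\qquad \sigma=\frac Q{1+Q},\qquad
B_\sigma=\sigma B+\frac{1-\sigma}8\,\Id .
\]
For $0<\sigma<1$, the form $B_\sigma^\perp$ is singular exactly when $Q$ is exceptional. The Hamiltonian (\ref{K}) becomes
\[
K=\omega\cdot I+F(z)+\sum_{d\ge1}\eta^dK_d,
\]
where each $K_d$ is a trigonometric polynomial in $\theta$. With $H_d$ and $g$ evaluated at $(\theta,I)$,
\[
K_1=\sqrt{\sigma/s}\,H_3+\sqrt{1-\sigma}\,ug,\qquad K_2=s^{-1}\left(\sigma H_4+\tfrac12(1-\sigma)g^2\right).
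\]
At $\eta=0$, the level $\{K=0\}$ consists, up to a null set, of the tori $\T^N\times\{I\}\times\cC_f$, where $f=-\omega\cdot I$ and $I$ ranges over
\[
\cD=\{I:\ I_1,\dots,I_N>0,\ \omega\cdot I<N\}.
\]

We transform $K$ by time-one flows of generators $\eta^d\chi$, $d\ge1$, for the bracket (\ref{bracket}). These maps are symplectic, analytic in $\eta$, and $O(\eta)$-close to the identity near any compact set, uniformly for $\sigma\in[0,1]$. The generator $\eta^d\chi$ changes the term of order $d$ by $-\omega\cdot\partial_\theta\chi$ and leaves the lower orders alone. For $d=1,\dots,9m$ in turn, we use it to remove all harmonics $e^{ik\cdot\theta}$ with $k\cdot\omega\ne0$, taking $\chi$ to contain only such harmonics. The result is
\begin{equation}\label{NF}
\omega\cdot I+F(z)+\sum_{d=1}^{9m}\eta^dG_d+O(\eta^{9m+1}),
\end{equation}
where the $G_d$ contain only \emph{resonant} harmonics, those with $k\cdot\omega=0$. Only finitely many brackets enter the $G_d$. So all harmonics that occur satisfy $|k|_1\le\ell$, for some $\ell=\ell(N)\ge4$ which we now fix.

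\begin{lem}\label{second}
We have $G_1=0$ and
\begin{equation}\label{G2}
G_2=\frac{I^TB_\sigma I}{2s}-\frac{(1-\sigma)u^2}8\sum_i\frac{I_i}{\omega_i}.
\end{equation}
\end{lem}

\begin{proof}
The term $K_1$ has no resonant harmonics. It is removed by
\[
\chi=\sqrt{\sigma/s}\,\chi_3+\sqrt{1-\sigma}\,u\chi_g,\qquad \chi_g=-\sum_i\frac{I_i}{4\omega_i}\cos2\theta_i .
\]
The new term of order two is
\[
K_2+\tfrac12\{K_1,\chi\}_1+\sqrt{1-\sigma}\,\{F,\chi\}_2 .
\]
Its harmonics have order at most $4$, and in the harmonic case they are of the form $\pm2e_i$ or $\pm2e_i\pm2e_{i'}$. So its resonant part is its mean.

The last bracket has mean zero. So do $\{H_3,\chi_g\}_1$ and $\{g,\chi_3\}_1$, which are odd under $\theta\mapsto\theta+(\pi,\dots,\pi)$. The remaining contributions are (\ref{birk}) and
\[
\tfrac12\langle g^2\rangle=\tfrac1{16}|I|^2,\qquad
\tfrac12\{g,\chi_g\}_1=-\sum_i\frac{I_i}{8\omega_i}\left(\cos^22\theta_i+\sin^22\theta_i\right).\qedhere
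\]
\end{proof}

If $\omega$ is non-resonant to order $\ell$, none of the $G_d$ depends on $\theta$. Otherwise we average further, using one time scale after another, in the manner of Arnold's treatment of proper degeneracy \cite{Arn}.

\begin{lem}\label{resonant}
Let $\sigma_*<1$, with $B_{\sigma_*}^\perp$ invertible. There is a relatively closed null subset of $\cD$ such that, over any closed ball $D\subset\cD$ avoiding it, and for $\sigma$ near $\sigma_*$, the following holds. Near $\mathcal S$, a symplectic map $O(\eta)$-close to the identity transforms (\ref{NF}) into $Z(I,z)+O(\eta^{9m+1})$, where
\[
Z=\omega\cdot I+F+\eta^2\bar G+O(\eta^3)
\]
and $\bar G(I,j)$ is the mean of $G_2$ over $\varphi$.
\end{lem}

\begin{proof}
All generators will be resonant trigonometric polynomials in $\theta$, so they commute with $\omega\cdot I$.

First take generators $\eta^{d-1}\chi$, for $d=2,\dots,9m$. Such a generator leaves the orders below $d$ alone, and changes order $d$ by $-\sqrt{1-\sigma}\,F'(j)\chi_\varphi$. We can thus replace each term by its mean over $\varphi$. The term of order two becomes $\bar G$.

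Next take generators $\eta^{d-2}\chi(\theta,I,j)$, for $d=3,\dots,9m$. These also commute with $F$. They leave the orders below $d$ alone, keep the terms up to order $9m$ independent of $\varphi$, and change order $d$ by $-\bar G_I\cdot\chi_\theta$. We can thus remove the dependence on $\theta$, provided that $k\cdot\bar G_I\ne0$ on $\mathcal S$ for a fixed finite set of non-zero $k\in\omega^\perp$.

On $\{F=-\omega\cdot I\}$, and for $\sigma=\sigma_*$, the divisor $k\cdot\bar G_I$ is an analytic function of $I\in\cD$. By (\ref{G2}), its derivative along $v\in\omega^\perp$ is $(b_1/b_0)\,k^TB_{\sigma_*}v$. This is non-zero for some $v$. So each divisor vanishes only on a relatively closed null set.
\end{proof}

In either case we obtain a normal form $Z(I,z)$ with error $O(\eta^{9m+1})$. Since $\oint\bar G\,dt=\oint G_2\,dt$, formulas (\ref{firstvar}) and (\ref{hess}) apply with $\delta=\eta^2$ and $W=B_\sigma$. They give
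\begin{equation}\label{Delta}
\Delta:=\eta^{2-2N}\det\cA_Z''=\Delta_0+O(\eta),\qquad
\Delta_0=|\omega|^2A''(f)\,(-b_1(f))^{N-1}\det B_\sigma^\perp .
\end{equation}

\subsection{The exceptional masses}

At an exceptional mass $\Delta_0$ vanishes, and we need the next term. Suppose that $\omega$ is non-resonant to order $\ell$. The Hamiltonian, the bracket and hence the generators are invariant under
\[
(\eta,\theta,u)\mapsto(-\eta,\ \theta+(\pi,\dots,\pi),\ -u).
\]
So $G_3$ is odd in $u$, and $\oint G_3\,dt=0$. Thus $\cA_Z$ has no term of order $\eta^3$, and
\begin{equation}\label{Delta2}
\Delta=\Delta_0+\eta^2\Delta_2(I,\sigma)+O(\eta^3).
\end{equation}
The function $\Delta_2$ is analytic in $I\in\cD$. It is built from $G_2$ and $G_4$, so it depends only on $\sigma$ and the $6$-jet of $H$, and does so continuously.

We call the minimum $q_0$ \emph{generic} if
\begin{itemize}
\item[(G1)] $\omega$ is non-resonant to order $\ell$;
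\item[(G2)] $B$ and $B^\perp$ are invertible;
\item[(G3)] at each exceptional mass, $\Delta_2$ is not a function of $\omega\cdot I$ alone.
\end{itemize}

\begin{lem}\label{generic}
Among the $6$-jets of Hamiltonians (\ref{gibbs}) at a non-degenerate minimum, the generic ones form an open and dense set.
\end{lem}

\begin{proof}
Conditions (G1) and (G2) are open. Under (G2), the exceptional masses move continuously and no new ones appear, so (G3) is open too.

For density we perturb only $V$, written in the coordinates $x=L^{-1}(q-q_0)$. A change in its quadratic part achieves (G1). Adding terms $x_i^2x_k^2$ changes $B$ by an arbitrary symmetric matrix. So we can achieve (G2), and make the eigenvalues of $B^\perp$ simple.

Finally add $t$ times a cubic form in $x_1^2,\dots,x_N^2$. Its mean over $\theta$ can be $tP(a)$ for any cubic form $P$. Choose $P$ with $\partial_v^3P\ne0$ for each eigenvector $v\in\omega^\perp$ of $B^\perp$. This leaves $G_2$ and $G_3$ unchanged, and adds $t\sigma^2s^{-2}P(I)$ to $G_4$. So it adds $-t\sigma^2b_2(f)P(I)$ to the coefficient of $\eta^4$ in $\cA_Z$.

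At an exceptional mass, the adjugate of $B_\sigma^\perp$ is a non-zero multiple of $vv^T$, where $v$ spans its kernel. Expanding the determinant of (\ref{hess}), we see that $\Delta_2$ changes by a non-zero constant times
\[
t\,A''(f)\,b_1(f)^{N-2}\,b_2(f)\,\partial_v^2P(I).
\]
Hence $\partial_v\Delta_2$ vanishes identically for at most one $t$, and (G3) holds for all but finitely many $t$.
\end{proof}

\subsection{Proof of non-ergodicity}

Let $\mu_0$ be the Gaussian probability measure with density proportional to $e^{-H_2-\alpha^2/2}$ in the variables $(x,y,\alpha)$. Call $q_0$ the \emph{ground state} if $\inf_{|q-q_0|\ge r}V>V(q_0)$ for every $r>0$.

\begin{theo}\label{low}
Consider one of the following two situations.
\begin{itemize}
\item[(a)] The vector $\omega$ is non-resonant to order $4$, or $H$ is harmonic with distinct frequencies. The mass $Q>0$ is restricted to a compact subset of $[0,\infty)$ that contains no exceptional mass.
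\item[(b)] The minimum $q_0$ is generic, and $Q\le\beta^8$.
\end{itemize}
For every $\delta\in(0,1)$ there is a constant $C$ such that, if $\beta\ge C$ and $\beta Q\ge C$, the dynamics (\ref{NH}) has a bounded union $\mathcal K$ of invariant $(N+1)$-tori with $\mu_0(\mathcal K)\ge1-\delta$. In particular, it is non-ergodic. On each torus, the energy fractions $E_i/H_2$ vary by at most $\delta$. If $q_0$ is the ground state, then also
\[
\mu_{\rm NH}(\mathcal K)\ge1-2\delta .
\]
\end{theo}

\begin{proof}
Take any sequence of admissible parameters with $\beta\to\infty$ and $\beta Q\to\infty$. It suffices to prove the conclusion along a subsequence. We have $\eta\to0$, and we may assume that $\sigma\to\sigma_*\in[0,1]$. In both situations $Q\le\beta^8$ eventually, that is, $\eps\ge\lambda^9$. Hence $\eta^9=O(\eps)$, and the error in the normal form is $o(\eps^m)$.

We claim that, on closed balls $D\subset\cD$ avoiding a certain relatively closed null set, the normal form $Z$ exists and eventually satisfies
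\begin{equation}\label{detbound}
|\det\cA_Z''|\ge c_D\,\eta^{2N}\ge\eps^{3N}.
\end{equation}
If $B_{\sigma_*}^\perp$ is invertible, this follows from (\ref{Delta}) and (\ref{Atwist}), together with Lemma~\ref{resonant} in situation (a).

Otherwise we are in situation (b). Since $B_0^\perp$ and $B_1^\perp$ are invertible, $\sigma_*$ corresponds to an exceptional mass. By (\ref{Delta2}), along a subsequence,
\[
\frac{\Delta}{|\det B_\sigma^\perp|+\eta^2}\longrightarrow t_1|\omega|^2A''(f)(-b_1(f))^{N-1}+t_2\,\Delta_2(I,\sigma_*)
\]
locally uniformly, with $|t_1|+|t_2|=1$. By (G3) and (\ref{Atwist}), the limit is a non-zero analytic function on the connected set $\cD$. Removing its zeros proves the claim.

Choose finitely many disjoint balls $D$ of this kind, so that the corresponding part of the limiting level $\{K=0\}$ has $\mu_0$-measure greater than $1-\delta/2$. Take them so small that each $\omega_iI_i/(\omega\cdot I)$ varies by less than $\delta/2$ on each ball. Proposition~\ref{kam} applies on every ball, with $F_0=F$.

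The parametrizations $(\theta,I,\varphi)\mapsto(x,y,\alpha)$ of the level $\{K=0\}$ by the normal form coordinates converge in $C^1$ to the parametrization at $\eta=0$. So the union $\mathcal K$ of the tori eventually has $\mu_0(\mathcal K)\ge1-\delta$. Moreover $E_i/H_2=\omega_iI_i/(\omega\cdot I)+O(\eta)$ in these coordinates, which gives the statement about the energy fractions.

If $q_0$ is the ground state, Laplace's method shows that $\mu_{\rm NH}$, written in the variables (\ref{scal}), tends to $\mu_0$ in total variation as $\beta\to\infty$. This measure does not depend on $Q$, and the last statement follows.
\end{proof}

Thus the ratios of the actions, found in \cite{LLM09} as integrals of the averaged equations, are nearly conserved for all time by most trajectories of the true dynamics. Under $\mu_0$, by contrast, the energy fractions are uniformly distributed on the simplex.

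\begin{rem}
Every harmonic system is non-ergodic, at every temperature, once $\beta Q$ is large. Indeed, the scaled equations then depend only on $\beta Q$. If the frequencies are distinct, apply Theorem~\ref{low}(a) with $Q=1$. If $\omega_1=\omega_2$, then $\alpha^2/2+H_2-N\ln|x_1y_2-x_2y_1|$ is a first integral \cite[Theorem 3.1]{LLM09}, and its sublevel sets are bounded.
\end{rem}

\section{Systems with an invariant torus}\label{sec:torus}

When $Q\to\infty$ at fixed temperature, the non-integrable part of $H$ is no longer small compared with powers of $\eps$. We therefore work in a neighborhood of a single invariant torus of $H$, which shrinks with $\eps$.

\subsection{Non-ergodicity for heavy thermostats}

Consider (\ref{NHs}) with any $\kappa>0$. Suppose that, after adding a constant to $H$, there is an analytic chart in which
\begin{equation}\label{kolm}
\tilde H=\omega_*\cdot a+\hat h(a-a_*)+O(|a-a_*|^5),
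\end{equation}
where $\hat h$ is a polynomial with terms of degrees $2$ to $4$. Tori produced by KAM theory have such charts, as we recall in the proof of Lemma~\ref{findtorus}. Put
\[
K^0(I,z)=\omega_*\cdot I+F(z)+s\,\hat h(I/s-a_*).
\]
We make the following assumptions, for some $\tau>0$ and $\gamma\in(0,1]$.
\begin{itemize}
\item[(T1)] $|k\cdot\omega_*|\ge\gamma|k|_1^{-\tau}$ for all $k\in\Z^N\setminus\{0\}$.
\item[(T2)] $\omega_*\cdot a_*=\kappa$, and $\nu^2:=\kappa+a_*^T\hat h''(0)a_*>0$.
\item[(T3)] $\cA_{K^0}''(a_*)$ is invertible, and its inverse has norm at most $1/\gamma$.
\end{itemize}
The number $\omega_*\cdot a_*$ is the mean of $p\cdot H_p$ on the torus $\{a=a_*\}$. So (T2) says that the torus has the temperature of the thermostat and is stable for its slow oscillation. It implies that $K^0(a_*,\cdot)$ has a minimum $0$ at $z_*$, with Hessian $\operatorname{diag}(\nu^2,1)$. Hence (T3) makes sense, by Section~\ref{sec:area}.

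Let $\Lambda\ge1$ be an upper bound for $|a_*|$, $\kappa$, $1/\kappa$ and $1/\nu$, and for $|\tilde H|$ and $|g|$ on the complex $1/\Lambda$-neighborhood of $\T^N\times\{a_*\}$.

\begin{theo}\label{torus}
Under (T1)--(T3), the dynamics (\ref{NHs}) is non-ergodic for all $0<\eps\le c\gamma^4$, where $c>0$ depends only on $N$, $\tau$ and $\Lambda$.
\end{theo}

\begin{proof}
All constants below depend only on $N,\tau,\Lambda$. Add a constant to $g$ so that $g_*=g(\cdot,a_*)$ has mean zero.

\emph{Normal form.} Treat $w=(I-a_*,z-z_*,\eps)$ as one small variable. By (\ref{K}) and (T2),
\[
K=\omega_*\cdot(I-a_*)+O(|w|^2).
\]
The bracket (\ref{bracket}) of terms homogeneous in $w$ of degrees $d$ and $d'$ has degree $d+d'-1$. So Birkhoff's procedure applies. For $d=2,\dots,n$, with $n=2m+2$, we use a generator $\chi_d$ of degree $d$ and mean zero, chosen so that $\omega_*\cdot\partial_\theta\chi_d$ is the oscillating part of the current term of degree $d$. This transforms $K$ into $Z(w)+R(\theta,w)$, with
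\begin{equation}\label{BNF}
Z=\omega_*\cdot(I-a_*)+\sum_{d=2}^nZ_d(w),\qquad |Z_d|\le C\gamma^{2-d}|w|^d,\qquad |R|\le C\gamma^{1-n}|w|^{n+1},
\end{equation}
for complex $|w|\le\gamma/C$ and $|\operatorname{Im}\theta|\le1/C$.

To obtain the powers of $\gamma$, apply the procedure to $\gamma^{-2}K(\theta,\gamma w)$. This scaling only multiplies the bracket by a constant. The nonlinear part is then bounded, and the frequency $\omega_*/\gamma$ has Diophantine constant $1$. The size of the frequency plays no role, since the linear term enters only through its bracket with $\chi_d$, which is prescribed.

Up to degree $4$, the terms of $K$ that depend on $\theta$ are divisible by $\eps$. The same is then true of $\chi_2,\chi_3,\chi_4$. Hence $Z|_{\eps=0}$ and $K^0$ have the same $4$-jet at $(a_*,z_*)$.

\emph{Twist.} Let $\cA(I,\eps)$ be the area function of $Z$. Substitute $I=a_*+\gamma^2\hat I$, $z=z_*+\gamma\hat z$, $\eps=\gamma\hat\eps$. By (\ref{BNF}), $\gamma^{-2}Z$ becomes a polynomial with bounded coefficients. For $(\hat I,\hat\eps)=0$ it has a uniformly non-degenerate minimum $0$ at $\hat z=0$. By Section~\ref{sec:area}, $\cA$ is therefore analytic and $O(\gamma^2)$ for $|I-a_*|\le\gamma^2/C$ and $|\eps|\le\gamma/C$, and $\cA_{II}(a_*,0)=\cA_{K^0}''(a_*)$. Cauchy's estimates give
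\[
\|\cA_{II}(I,\eps)-\cA_{K^0}''(a_*)\|\le C\left(\gamma^{-4}|I-a_*|+\gamma^{-3}\eps\right).
\]
If $|I-a_*|=O(\eps^2)$ and $\eps\le c\gamma^4$ with $c$ small, the right side is at most $\gamma/2$. By (T3),
\begin{equation}\label{twistT}
|\det\cA_{II}(I,\eps)|\ge(\gamma/2)^N\ge\eps^N .
\end{equation}

\emph{Rescaling.} Now fix $\eps$, set $I=a_*+\eps^2\tilde I$ and $z=z_*+\eps\tilde z$, and divide the Hamiltonian by $\eps^2$. The symplectic form is $\eps^2(d\tilde I\wedge d\theta+\eps^{-1}d\tilde u\wedge d\tilde s)$, so we again have a system with bracket (\ref{bracket}). On bounded complex sets,
\[
\eps^{-2}Z=Z_0+O(\eps/\gamma),\qquad Z_0=\omega_*\cdot\tilde I+\tfrac12\left(\nu^2\tilde s^2+\tilde u^2+\langle g_*^2\rangle\right),
\]
and $\eps^{-2}R=O((\eps/\gamma)^{n-1})$. Since $\eps/\gamma\le\eps^{3/4}$, this remainder is at most $\eps^m$ for small $c$. The Hessian of the rescaled area function is $\eps^2\cA_{II}$. By (\ref{twistT}), its determinant is at least $\eps^{3N}$ in absolute value.

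Choose a ball $D$ on which $\omega_*\cdot\tilde I+\frac12\langle g_*^2\rangle<0$. Proposition~\ref{kam} gives a bounded set of invariant tori, of positive measure in $\{K=0\}$. The parameters $(\omega_*,\nu,\langle g_*^2\rangle)$ range over a compact set, on which $\nu\ge\Lambda^{-1}$ and $|\omega_*|\ge\Lambda^{-2}$. Each model also serves for nearby parameters, so finitely many models suffice. Hence $c$ depends only on $N,\tau,\Lambda$.
\end{proof}

\subsection{The main theorem}

We return to the minimum $q_0$ and the scaling (\ref{scal}).

\begin{lem}\label{findtorus}
Suppose that $\omega$ is non-resonant to order $4$ and that (G2) holds. Then, for all small $\lambda$, the Hamiltonian $H^\lambda$ has a torus satisfying (T1)--(T3) with $\kappa=\tau=N$ and $\gamma=c\lambda^2$. The constants $c$ and $\Lambda$ do not depend on $\lambda$.
\end{lem}

\begin{proof}
Fix $a^0$ with positive components and $\omega\cdot a^0=N$. Birkhoff normalization gives a chart near $\T^N\times\{a^0\}$, $O(\lambda)$-close to the polar one, in which
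\begin{equation}\label{Hl}
\lambda^{-2}H^\lambda=\lambda^{-2}\omega\cdot a+\tfrac12a^TBa+O(\lambda).
\end{equation}
The unperturbed frequency map is $\Omega(a)=\lambda^{-2}\omega+Ba$.

We apply the KAM theorem with parameters \cite[Theorem A]{Pos}, with action radius $\sqrt\lambda$. Its constants do not depend on the location of the frequency domain, and it gives the following. Fix $\gamma_0>0$ and a small ball around $a^0$. If $\lambda$ is small, $a$ is in the ball, and $\Omega(a)$ is Diophantine with constant $\gamma_0$ and exponent $N$, then (\ref{Hl}) has a Lagrangian invariant torus with linear flow of frequency $\Omega(a)$. Its embedding $\theta\mapsto(\Theta(\theta),Y(\theta))$ is $O(\sqrt\lambda)$-close to $(\theta,a)$ on a fixed complex strip, and depends continuously on the frequency.

Let $a_*=\langle D\Theta^TY\rangle=a+O(\sqrt\lambda)$ and $\omega_*=\lambda^2\Omega(a)$. Since the torus is Lagrangian, the map
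\[
(\theta,a_*+b)\mapsto\left(\Theta(\theta),\ Y(\theta)+D\Theta(\theta)^{-T}b\right)
\]
is exact symplectic. It is affine in $b$, so the large linear term in (\ref{Hl}) contributes nothing of degree two or more. Thus (\ref{Hl}) becomes
\[
\text{const}+\lambda^{-2}\omega_*\cdot b+\tfrac12b^TBb+O(\sqrt\lambda\,|b|^2).
\]
Three Birkhoff steps, with generators $O(\sqrt\lambda)$, put $H^\lambda$ in the form (\ref{kolm}), with uniform bounds and
\begin{equation}\label{hhat}
\hat h(b)=\tfrac12\lambda^2b^TBb+O(\lambda^{5/2}).
\end{equation}

To match the temperature exactly, we move along a ray of Diophantine frequencies, as in isoenergetic KAM theory \cite{BH}. Fix a small $t_0>0$, and then $\rho>0$ much smaller than $t_0$. In any translate of a fixed bounded set, the vectors that are not Diophantine with constant $2\gamma_0$ have measure $O(\gamma_0)$. So, for some $\gamma_0$ independent of $\lambda$, there is a point $a^1$ within $\rho$ of $a^0$ for which $\Omega(a^1)$ has constant $2\gamma_0$. The frequencies
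\[
(1+\lambda^2t)\,\Omega(a^1)=\Omega\left(a^1+tB^{-1}\omega+\lambda^2ta^1\right),\qquad |t|\le t_0,
\]
all have constant $\gamma_0$. On the corresponding tori, $\omega_*\cdot a_*$ is continuous in $t$, and
\[
\omega_*\cdot a_*=N+t\,\omega^TB^{-1}\omega+O(\rho)+O(\sqrt\lambda).
\]
By (G2), $\omega^TB^{-1}\omega=|\omega|^2\det B^\perp/\det B\ne0$. The intermediate value theorem gives a torus with $\omega_*\cdot a_*=N$.

For this torus, (T1) holds with constant $\gamma_0\lambda^2$, and $\nu^2=N+O(\lambda^2)$. By (\ref{hhat}), $K^0$ has the form (\ref{Zform}) with $\delta=\lambda^2$, $W=B$, and $\omega_*=\omega+O(\lambda^2)$ in place of $\omega$. Formula (\ref{hess}) at $f=-N$, with (\ref{Atwist}) and (G2), shows that $\|\cA_{K^0}''(a_*)^{-1}\|=O(\lambda^{-2})$. This is (T3).
\end{proof}

\begin{theo}\label{main}
Let $N\ge2$, and let $q_0$ be a non-degenerate local minimum of $V$, near which $V$ and $M$ are analytic.
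\begin{itemize}
\item[(i)] If $\omega$ is non-resonant to order $4$ and (G2) holds, there is a constant $C$ such that the Nos\'e-Hoover dynamics (\ref{NH}) is non-ergodic whenever $\beta\ge C$ and $Q\ge\beta^8$.
\item[(ii)] If $q_0$ is generic, there is a constant $C$ such that (\ref{NH}) is non-ergodic whenever $\beta\ge C$ and $\beta Q\ge C$.
\end{itemize}
\end{theo}

\begin{proof}
If $Q\ge\beta^8$, then $\eps\le\lambda^9$. For small $\lambda$ this is below the threshold of Theorem~\ref{torus} for the torus of Lemma~\ref{findtorus}, which is a constant times $\lambda^8$. This proves (i). The remaining range $Q\le\beta^8$ in (ii) is Theorem~\ref{low}(b).
\end{proof}

\begin{rem}\label{noG3}
Condition (G3) was used only when $Q$ tends to an exceptional mass. Under (G1) and (G2) alone, Theorems~\ref{low}(b) and~\ref{main}(ii) hold for $Q$ outside any fixed neighborhood of the exceptional masses.
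\end{rem}

\subsection{The Fermi-Pasta-Ulam problem}

As an example, take the chain with fixed ends $q_0=q_{N+1}=0$ and
\[
H=\frac12\sum_{l=1}^Np_l^2+\sum_{l=0}^N\left(\frac{r_l^2}2+\frac{r_l^4}4\right),\qquad r_l=q_{l+1}-q_l ,
\]
where $n=N+1$ is an odd prime. The origin is the ground state. The facts about its frequencies and normal form that we need go back to Hemmer \cite{Hem} and Nishida \cite{Nis} (see also \cite{Rink}), and are quickly checked.

The frequencies are $\omega_i=2\sin(i\pi/2n)=\zeta^{n-i}+\zeta^{i-n}$, where $\zeta$ is the first primitive $4n$-th root of unity. An integer relation among them gives a polynomial of degree at most $2N$ that vanishes at $\zeta$ and has no term $X^N$. The minimal polynomial $\sum_{k=0}^N(-X^2)^k$ of $\zeta$ does have such a term, since $N$ is even. So the relation is trivial, and (G1) holds.

In polar coordinates,
\[
r_l=\frac2{\sqrt n}\sum_i c_{il}\sqrt{E_i}\,\sin\theta_i,\qquad c_{il}=\cos\frac{i\pi(l+\frac12)}n,\qquad
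\sum_lc_{il}^2c_{kl}^2=\frac n8\left(2+\delta_{ik}-\delta_{i+k,n}\right).
\]
Averaging the quartic term gives
\[
\tfrac12a^TBa=\frac3{16n}\Big[4\Big(\sum_iE_i\Big)^2-\sum_iE_i^2-2\sum_iE_iE_{n-i}\Big].
\]
The form in brackets has eigenvalue $4N-3$ along $(1,\dots,1)$. On the hyperplane $\sum E_i=0$, which corresponds to $\omega^\perp$, its eigenvalues belong to $\{1,-3\}$. So (G2) holds.

By Theorem~\ref{main} and Remark~\ref{noG3}, there are $\beta_0$ and $Q_0$ such that the thermostatted chain is non-ergodic for all $\beta\ge\beta_0$ and $Q\ge Q_0$. For every fixed $Q$, with finitely many possible exceptions, the $\mu_{\rm NH}$-measure of its invariant tori tends to one as $\beta\to\infty$.

\section{Systems with one degree of freedom}\label{sec:1D}

Let $H=p^2/2+V(q)$, with $q\in\R$ or $q\in\T$, and consider (\ref{NHs}) with $\eps=Q^{-1/2}$ and $\kappa=1/\beta$. We assume only that $V$ is $C^\infty$ and that $e^{-\beta V}$ is integrable. The reduction to a twist map is that of \cite{LLM09}. The idea of following an isochronous family of orbits to its end is used in \cite{But20}, for analytic Morse Hamiltonians.

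\subsection{The period function}

Take a family of regular periodic orbits of $H$, with energies $h\in(h_0,h_1)$ and actions $a(h)=\frac1{2\pi}\oint p\,dq>0$. Define $U$ and $X$ by
\[
U(h)=h-\kappa\ln a(h),\qquad X'(h)=1/a(h).
\]
Use the action-angle chart in (\ref{K}). On $\{K=0\}$, the energy is $h+O(\eps)$, where $h=\kappa(1-\ln s)-u^2/2$. The equations there are
\[
\dot\theta=1/a'(h)+O(\eps),\qquad \dot s=\eps su+O(\eps^2),\qquad \dot u=\eps\left(a(h)/a'(h)-\kappa\right)+O(\eps^2).
\]
With $\theta$ as time, they become
\[
\frac{dX}{d\theta}=-\eps u+O(\eps^2),\qquad \frac{du}{d\theta}=\eps\frac{dU}{dX}+O(\eps^2).
\]
So the return map to $\theta=0$ is $O(\eps^2)$-close, with all derivatives, to the time-$2\pi\eps$ map of
\begin{equation}\label{newton}
\dot X=-u,\qquad \dot u=dU/dX .
\end{equation}
It is also exact symplectic in $(s,u)$, being the period map of the Hamiltonian obtained by solving $K=0$ for $I$.

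Call a non-constant periodic orbit of (\ref{newton}) an \emph{oval}. Ovals come in families, parametrized by $G=u^2/2+U$. Their period is
\[
T(G)=2\int_{h_-(G)}^{h_+(G)}\frac{dX(h)}{\sqrt{2(G-U(h))}},
\]
where $h_\pm$ are the turning points.

Moser's small twist theorem \cite{Mos} concerns smooth annulus maps $(\varphi,G)\mapsto(\varphi+\eps\varpi(G),G)+O(\eps^2)$ with the intersection property and $\varpi'\ne0$. It gives invariant circles in any fixed subannulus, once $\eps$ is small. Two such circles bound an invariant region. Hence, as in \cite[Theorem 5.1]{LLM09}, the dynamics is non-ergodic for large $Q$ if $T$ is non-constant on some family of ovals.

\subsection{Proof of non-ergodicity}

\begin{lem}\label{edge}
Unless $q\in\T$ and $V$ is constant, the family of orbits can be chosen so that $U'>0$ somewhere, and the following hold.
\begin{itemize}
\item[(R)] At $h_1$, either $h_1=\infty$ and $U\to+\infty$, or $h_1<\infty$ and $U'\to-\infty$.
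\item[(L)] At $h_0$, one of two cases occurs.
\begin{itemize}
\item[(L1)] $q\in\R$, $h_0=V(q_0)$ for a local minimum $q_0$ enclosed by the orbits, and $a\to0$.
\item[(L2)] $a\to a_0>0$, $U'\to-\infty$, and $a-a_0=c_0\sqrt{h-h_0}+r(h)$, where $c_0\ge0$, $r=o(\sqrt{h-h_0})$ and $r/(h-h_0)\to\infty$.
\end{itemize}
\end{itemize}
\end{lem}

\begin{proof}
First let $q\in\R$. By integrability, the components of the sets $\{V<h\}$ are bounded. Let $q_0$ minimize $V$ on one such component. For $h>V(q_0)$, let $J(h)$ be the component of $\{V<h\}$ containing $q_0$, and set
\[
a(h)=\frac1\pi\int_{J(h)}\sqrt{2(h-V)}\,dq .
\]
Call $h$ regular if $V'\ne0$ at both ends of $J(h)$. Regular energies form an open set, of full measure by Sard's theorem. At these energies, $a'(h)=\frac1\pi\int_{J(h)}(2(h-V))^{-1/2}dq$.

By dominated convergence, $2\pi a(h)e^{-\beta h}\le\int_{\{H<h\}}e^{-\beta h}\,dq\,dp\to0$ as $h\to\infty$. So $U\to+\infty$. Since $\ln a$ is increasing, $U(h')-U(h)\le\int_h^{h'}U'$ for $h<h'$. Hence $U'>0$ at some regular energy. Let $(h_0,h_1)$ be the maximal interval of regular energies containing it.

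Let $\bar h$ be a finite end of this interval, other than $V(q_0)$. Then one end of $J(\bar h)$ is a critical point, so
\begin{equation}\label{diverge}
\int_{J(\bar h)}(\bar h-V)^{-1/2}\,dq=\infty .
\end{equation}
By Fatou's lemma, $a'\to\infty$ at $\bar h$, and so $U'\to-\infty$. This proves (R). If $h_0=V(q_0)$, we have (L1).

If $h_0>V(q_0)$, let $\bar J=\bigcap_{h>h_0}J(h)$. Then
\[
\pi(a-a_0)=\int_{\bar J}\left(\sqrt{2(h-V)}-\sqrt{2(h_0-V)}\right)dq+\int_{J(h)\setminus\bar J}\sqrt{2(h-V)}\,dq .
\]
The set $J(h)\setminus\bar J$ is swept out by the ends of $J(h')$ for $h_0<h'<h$. So $V>h_0$ on it, its length tends to zero, and the last integral is $o(\sqrt{h-h_0})$. In the first integral, the set $\{V=h_0\}$ contributes a multiple of $\sqrt{h-h_0}$. The set $\{V<h_0\}$ contributes $o(\sqrt{h-h_0})$, by dominated convergence. It also contributes at least $(h-h_0)\int_{J(h_0)}(2(h-V))^{-1/2}dq$. With (\ref{diverge}), this gives (L2).

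For $q\in\T$, take the rotations with $p>0$. Then $(h_0,h_1)=(\max V,\infty)$ and $a=\frac1{2\pi}\int_\T\sqrt{2(h-V)}\,dq$. We have $U\to+\infty$ at infinity, and the same estimates give (L2).
\end{proof}

\begin{theo}\label{oneD}
Let $\beta>0$, and let $V$ be any $C^\infty$ potential on $\R$ or $\T$ such that $e^{-\beta V}$ is integrable. Then the Nos\'e-Hoover dynamics of $H=p^2/2+V(q)$ is non-ergodic for all sufficiently large $Q$.
\end{theo}

\begin{proof}
If $V$ is constant on $\T$, then $(\alpha^2+p^2)/2-\kappa\ln|p|$ is a first integral with bounded sublevel sets. Otherwise take the orbits of Lemma~\ref{edge}, and suppose that $T$ is constant on every family of ovals. We derive a contradiction.

Near a critical point $h_c$ of $U$ we have $U(h_c)-U(h)\le C(h-h_c)^2$. So, by Fatou's lemma, $T\to\infty$ along any family of ovals whose limit contains an equilibrium and is not a single point. By our assumption, no such family exists.

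By (L), $U'<0$ somewhere to the left of a point where $U'>0$. So $U$ has a minimum between these points, and Sard's theorem gives an oval around it. This oval encloses only one equilibrium. Otherwise, lowering $G$ to the highest enclosed critical value would produce a family of the kind just excluded.

Let $G_0$ be the value of $U$ at this equilibrium, and continue the family to its maximal range $G_0<G<G_1$. Since $T$ is constant, Abel's inversion formula \cite[\S12]{LL} gives
\begin{equation}\label{width}
X(h_+(G))-X(h_-(G))=\frac T\pi\sqrt{2(G-G_0)} .
\end{equation}

\emph{Case $G_1<\infty$.} By (R), $h_+(G)$ tends to a point of $(h_0,h_1)$ as $G\to G_1$, and this point is not critical. If $h_-(G)$ also had an interior limit, the family could be continued. So $h_-(G)\to h_0$ with $U$ bounded, and we are in case (L2).

By (\ref{width}), $X(h_-(G))$ is smooth up to $G_1$. Along the branch $h=h_-(G)$ we have $a=e^{(h-G)/\kappa}$, and therefore
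\[
\frac d{dG}\,e^{-h/\kappa}=-\kappa^{-1}e^{-G/\kappa}\,\frac{dX}{dG}.
\]
So $h$ and $a$ are smooth functions of $G$ up to $G_1$. By (L2), $(h-h_0)/(a-a_0)\to0$. Together with $G=h-\kappa\ln a$, this shows that $dh/dG=0$ and $da/dG\ne0$ at $G_1$. Hence
\[
h-h_0=c_1(a-a_0)^2+O((a-a_0)^3)
\]
for some $c_1$. Comparison with (L2) gives $c_1c_0^2=1$, and then $a-a_0=c_0\sqrt{h-h_0}+O(h-h_0)$. This contradicts $r/(h-h_0)\to\infty$.

\emph{Case $G_1=\infty$.} Now $U$ is unbounded above at both ends, so $h_1=\infty$ and we are in case (L1). The intervals $J(h)$ exhaust $\R$. Hence $a(h)/\sqrt h\to\infty$, and $X(h)=o(\sqrt h)$ as $h\to\infty$. Between the turning points we have $a\ge e^{(h-G)/\kappa}$. So, as $G\to\infty$,
\[
X(h_+(G))\le X(G)+\kappa=o(\sqrt G).
\]
By (\ref{width}), $-X(h_-(G))$ must then be asymptotic to a positive multiple of $\sqrt G$.

If $V''(q_0)>0$, then $a$ is asymptotic to a multiple of $h-h_0$ as $h\to h_0$. Both $-X$ and $U$ then grow like $|\ln(h-h_0)|$, so $-X(h_-(G))$ grows linearly in $G$. If $V''(q_0)=0$, then $V-h_0\le C|q-q_0|^3$ near $q_0$. This gives $a\ge c(h-h_0)^{5/6}$, so $X(h_-(G))$ stays bounded. Both cases are contradictions.
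\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn}
V.I. Arnold. Small denominators and problems of stability of motion in classical and celestial mechanics. {\em Russian Math. Surveys}, 18(6):85--191, 1963.

\bibitem{BC}
L.~Biasco and L.~Chierchia. Explicit estimates on the measure of primary KAM tori. {\em Ann. Mat. Pura Appl.}, 197, 2018. arXiv:1612.01903.

\bibitem{BLL}
S.D. Bond, B.J. Leimkuhler, and B.B. Laird. The Nos\'e-Poincar\'e method for constant temperature molecular dynamics. {\em J. Comput. Phys.}, 151:114--134, 1999.

\bibitem{BH}
H.W. Broer and G.B. Huitema. A proof of the isoenergetic KAM-theorem from the ``ordinary'' one. {\em J. Differential Equations}, 90:52--60, 1991.

\bibitem{But18}
L.T. Butler. Nos\'e-thermostated mechanical systems on the $n$-torus. {\em Arch. Ration. Mech. Anal.}, 227, 2018. arXiv:1708.09104.

\bibitem{But20}
L.T. Butler. Invariant tori for a class of singly thermostated Hamiltonians. {\em J. Math. Phys.}, 61, 2020. arXiv:1806.10198.

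\bibitem{But22}
L.T. Butler. Invariant tori for multi-dimensional integrable Hamiltonians coupled to a single thermostat. {\em Nonlinearity}, 35, 2022. arXiv:2107.06830.

\bibitem{DM}
C.P. Dettmann and G.P. Morriss. Hamiltonian reformulation and pairing of Lyapunov exponents for Nos\'e-Hoover dynamics. {\em Phys. Rev. E}, 55:3693--3696, 1997.

\bibitem{Hem}
P.C. Hemmer. {\em Dynamic and Stochastic Types of Motion in the Linear Chain}. Thesis, Trondheim, 1959.

\bibitem{Hoover}
W.G. Hoover. Canonical dynamics: Equilibrium phase-space distributions. {\em Phys. Rev. A}, 31:1695--1697, 1985.

\bibitem{LL}
L.D. Landau and E.M. Lifshitz. {\em Mechanics}. Pergamon Press, Oxford, 2nd ed., 1969.

\bibitem{LLM07}
F.~Legoll, M.~Luskin, and R.~Moeckel. Non-ergodicity of the Nos\'e-Hoover thermostatted harmonic oscillator. {\em Arch. Ration. Mech. Anal.}, 184:449--463, 2007.

\bibitem{LLM09}
F.~Legoll, M.~Luskin, and R.~Moeckel. Non-ergodicity of Nos\'e-Hoover dynamics. {\em Nonlinearity}, 22:1673--1694, 2009. arXiv:0812.3320.

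\bibitem{Mos}
J.~Moser. On invariant curves of area-preserving mappings of an annulus. {\em Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II}, 1--20, 1962.

\bibitem{Nis}
T.~Nishida. A note on an existence of conditionally periodic oscillation in a one-dimensional anharmonic lattice. {\em Mem. Fac. Engrg. Kyoto Univ.}, 33:27--34, 1971.

\bibitem{Nose}
S.~Nos\'e. A unified formulation of the constant temperature molecular dynamics methods. {\em J. Chem. Phys.}, 81:511--519, 1984.

\bibitem{Pos}
J.~P\"oschel. A lecture on the classical KAM theorem. {\em Proc. Sympos. Pure Math.}, 69:707--732, 2001. arXiv:0908.2234.

\bibitem{Rink}
B.~Rink. Proof of Nishida's conjecture on anharmonic lattices. {\em Comm. Math. Phys.}, 261:613--627, 2006.

\end{thebibliography}

\end{document}
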